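# Grohe's embedding conjecture beyond dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohe conjectured that subgraph isomorphism, parameterized by the size of the pattern, is W[1]-hard for every class of patterns of unbounded treewidth. For bipartite patterns this was known only for particular families, notably bicliques, grids and walls. We prove it for every bounded-degree class of asymptotic dimension at least two, for every class of bounded average degree that is not hyperfinite, and for every class closed under subgraphs. The first two results also hold for relational structures.

## 1. Introduction

An *embedding* is an injective homomorphism. For a class 𝓗 of graphs or relational structures, p-Emb(𝓗) asks whether a given H ∈ 𝓗 embeds in a given G. The parameter is |H|, the number of vertices of H. All classes in hardness statements are assumed to be recursively enumerable.

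The problem is fixed-parameter tractable when 𝓗 has bounded treewidth [2, 16]. Grohe [10] conjectured that it is W[1]-hard otherwise. Chen and Müller [5] describe this question as wide open, and begin a classification with patterns whose Gaifman graphs are paths.

**Previous results.** The main known cases are the following.

- The conjecture holds when the homomorphic cores of the patterns have unbounded treewidth [7, 10, 15]. This covers random patterns that are not too sparse [18]. It says nothing about bipartite patterns, whose cores have at most two vertices.
- Lin [13] proved it for complete bipartite graphs.
- Chen, Grohe and Lin [6] proved it for grids and for walls. They give a sufficient condition, the existence of suitable rigid skeletons, and verify it for these two families.

Lower bounds for patterns of constant edge density are also known under a strengthened planted clique hypothesis [14].

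**New results.** Let Z be a set of vertices of a graph F, and let r ≥ 1. Link two vertices of Z when their distance in F is at most r. The resulting connected classes are the *r-clusters* of Z. We call Z an *(r,s)-cut* if every r-cluster of Z and every component of F − Z has at most s vertices. An (r,s)-cut restricts to an (r,s)-cut of any subgraph.

A class is *one-dimensional* if for every r there is an s such that all its members have (r,s)-cuts.

For bounded degree this is Gromov's notion of asymptotic dimension at most one [3, 4]. That notion asks, for every r, for 2-colourings whose monochromatic r-clusters have bounded diameter. A colour class of such a colouring is a cut. Conversely, the r-neighbourhood of a (3r,s)-cut and its complement form such a colouring.

**Theorem 1.** If 𝓗 has bounded degree and is not one-dimensional, then p-Emb(𝓗) is W[1]-hard.

**Corollary 2.** Let 𝓗 have bounded degree and unbounded treewidth. Then p-Emb(𝓗) is W[1]-hard in each of the following cases.

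(a) For some ℓ, the cycles of length at most ℓ span a subspace of codimension at most ℓ in the binary cycle space of every member.

(b) The members have minimum degree at least 3, and their girth is unbounded.

(c) Every graph of some class as in (a) or (b), or of some expander family, is a subgraph of a member of 𝓗.

Case (a) includes grids and tori of any fixed dimension, and all bounded-degree maps on a fixed surface with bounded face lengths. By (c), any bounded-degree material may be attached to these graphs.

A class is *hyperfinite* if for every ε > 0 there is an s such that every member H can be broken into components of size at most s by deleting at most ε|H| vertices. This implies tw(H) ≤ ε|H| + s.

**Theorem 3.** If 𝓗 has bounded average degree and is not hyperfinite, then p-Emb(𝓗) is W[1]-hard. In particular, the conjecture holds for classes with O(|H|) edges and treewidth Ω(|H|).

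These three results also hold for classes of structures over a finite relational vocabulary, with the hypotheses applied to the Gaifman graphs.

**Theorem 4.** Let 𝓗 be a class of graphs of unbounded treewidth. Then p-Emb(𝓗) is W[1]-hard if

(a) 𝓗 is closed under subgraphs, or

(b) 𝓗 is closed under induced subgraphs, and it has bounded degree, excludes a minor, or has unbounded average degree.

All reductions are deterministic many-one fpt-reductions.

We do not prove the full conjecture. For bounded degree, the one-dimensional classes remain open in general. An example is an arbitrary sequence of walls subdivided more and more heavily. For unbounded degree we prove only Theorems 3 and 4.

**Method.** The usual reduction replaces parts of H by many copies. It can fail because H may fold, using several copies of one part and none of another. As in [6], we *freeze* some vertices, giving each only one copy.

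For Theorems 1 and 3 we make no attempt to exclude folding. A folded copy describes a new way of dividing up the same graph H, and we pass to a minimal such division. Either this division gives a reduction, or its unfrozen part has bounded treewidth near the frozen vertices. In the second case we can unfreeze more vertices. If no reduction ever appears, then after boundedly many rounds we have constructed an (r,s)-cut.

## 2. Known tools

A *wall* is a subdivision of an elementary hexagonal wall. We use the following results.

**(T1)** A *binary CSP on a graph Γ* consists of a finite domain D and a binary relation on D for each edge of Γ. It asks for a map V(Γ) → D satisfying all these relations. For every recursively enumerable class of graphs Γ of unbounded treewidth, this problem is W[1]-hard with parameter |Γ| ([10]; see [6, Lemma 3.1]).

**(T2)** A class of unbounded treewidth has arbitrarily large walls as subgraphs of its members [17]. If it also has bounded degree [11] or excludes a minor [1], then arbitrarily large walls, or their line graphs, occur as induced subgraphs.

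**(T3)** A graph of treewidth at most w and maximum degree at most Δ has a vertex partition whose quotient graph is a forest and whose classes have size bounded in terms of w and Δ [8].

**(T4)** For every graph J and every s, a graph of sufficiently large average degree contains K_{s,s} as a subgraph or contains an induced subdivision of J [12].

We also use that, when the maximum degree is at most Δ and Δ ≥ 2, a ball of radius R has at most Δ^{R+1} vertices.

## 3. Schemes and the reduction

A *scheme* σ on H consists of:

- a set X ⊆ V(H) of *frozen* vertices;
- a family of disjoint nonempty subsets of V(H) ∖ X, called *cells*, with no edge between distinct cells.

Cells need not be connected. Let Z be their union. The *pieces* are the components of H − X − Z. A cell and a piece are *adjacent* if an edge joins them.

Let σ′ be another scheme on H, with corresponding sets X′ and Z′. A *morphism* φ: σ′ → σ is a graph endomorphism of H such that:

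- **(M1)** φ⁻¹(X) = X′ and φ⁻¹(Z) = Z′.
- **(M2)** φ maps each cell into a cell. It is injective on X′, on each cell and on each piece.
- **(M3)** Distinct cells adjacent to a common piece are mapped into distinct cells.

By (M1), each piece is mapped into a piece. Morphisms are closed under composition. For a cell or piece S, write φ[S] for the cell or piece containing φ(S). The three conditions imply:

> **(∗)** φ is injective on the closed neighbourhood of every piece of σ′.

Call σ *minimal* if, whenever there is a morphism σ′ → σ, there is also a morphism σ → σ′. There are finitely many schemes on H, so every scheme receives a morphism from a minimal one.

Among the morphisms σ → σ, choose one with the smallest image. After taking a power, we may assume it is idempotent. We call it a *core retraction* ρ, and its image Q a *core*. We need three facts.

1. ρ fixes X pointwise, since it permutes X and is idempotent.
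2. A cell or piece meeting Q lies in Q. It contains a fixed vertex, so ρ maps it injectively into itself.
3. Every cell adjacent to a piece P ⊆ Q lies in Q. By (M3), ρ induces a permutation of the cells adjacent to P, so each of them meets Q.

For a set 𝒲 of cells in Q, let Γ(𝒲) be the graph on 𝒲 in which two cells are joined when they are adjacent to a common piece in Q.

**Definition.** H is *t-rich* if it has a minimal scheme, a core Q and a set 𝒲 of cells in Q such that:

- every piece in Q is adjacent to at most four cells of 𝒲;
- Γ(𝒲) has treewidth at least t.

A class is *rich* if it has a t-rich member for every t.

**Lemma 5.** If 𝓗 is rich, then p-Emb(𝓗) is W[1]-hard. The same holds for a class of structures whose Gaifman graphs form a rich class.

*Proof.* The graphs Γ(𝒲) arising in the definition form a recursively enumerable class of unbounded treewidth. We reduce from binary CSP on this class, using (T1). Given an instance with graph Γ and domain D, find by enumeration H, σ, ρ and 𝒲 with Γ(𝒲) = Γ. This search depends only on Γ.

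For a cell C ⊆ Q, let D_C = D if C ∈ 𝒲, and let D_C be a singleton otherwise. For a piece P ⊆ Q, consider the assignments α that give each cell C adjacent to P a value α(C) ∈ D_C. Let R_P consist of those that satisfy all constraints among these cells. Then |R_P| ≤ |D|⁴.

The host graph G consists of:

- one copy of H[X];
- a copy (C,x) of H[C] for each cell C and each x ∈ D_{ρ[C]};
- a copy (P,α) of H[P] for each piece P and each α ∈ R_{ρ[P]}.

For each edge uv of H with u ∈ X, join u to every copy of v. For each edge uv with u in a piece P and v in a cell C, join the copy of u in (P,α) to the copy of v in (C, α(ρ[C])). This is well defined because ρ[C] is adjacent to ρ[P].

The graph G has at most |H|·|D|⁴ vertices. Let π: G → H be the natural projection.

*Suppose the CSP has a solution f.* Extend f to all cells in Q using the singleton domains. Select the copy (C, f(ρ[C])) of each cell, and the copy of each piece given by restricting f. Together with X, these give an embedding h with πh = id.

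*Conversely, suppose h: H → G is any embedding.* Define a scheme σ′ with frozen set h⁻¹(X), whose cells are the nonempty preimages of the cell copies. Each piece of σ′ is connected, so h maps it into one piece copy.

The map πh is a morphism σ′ → σ. Condition (M1) holds by definition. Condition (M2) holds because h is injective and π is injective on each copy. Condition (M3) holds because a piece copy is adjacent to at most one copy of each cell.

By minimality there is a morphism ψ: σ → σ′. Put θ = ρπhψ. The morphism θρ has image θ(Q) ⊆ Q, so the choice of Q gives θ(Q) = Q. Hence θ^j is the identity on Q for some j ≥ 1.

The homomorphism g = hψθ^{j−1} from H to G maps each cell into one cell copy and each piece into one piece copy. Moreover, ρπg is the identity on Q. So g maps each cell C ⊆ Q into a copy indexed by some f(C) ∈ D_C. Likewise it maps each piece P ⊆ Q into a copy indexed by some α_P ∈ R_P.

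If C is adjacent to P, then g preserves an edge between them, and therefore α_P(C) = f(C). Every constraint is checked in some R_P. Thus f solves the CSP.

Finally, suppose H is the Gaifman graph of a structure **A**. Define **B** on V(G) by putting a tuple into a relation when its projection lies in that relation of **A** and its entries are pairwise equal or adjacent. An embedding h with πh = id embeds **A** in **B**. Any embedding of **A** in **B** embeds H in G. So the same reduction works. ∎

The use of θ is the standard argument for homomorphic cores [10]. Minimality over all schemes is what makes it apply to embeddings.

## 4. Three lemmas on cuts

In this section, "bounded" means bounded in terms of the numerical parameters of the lemma.

**Lemma 6.** For all w, Δ, b, r there is an s with the following property. Let F have treewidth at most w and maximum degree at most Δ. Let A ⊆ V(F) induce components of size at most b. Then F has an (r,s)-cut disjoint from A.

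*Proof.* Contract the components of F[A], apply (T3), and undo the contractions. This partitions V(F) into sets of bounded size, with each component of F[A] inside one set. The quotient is a forest of bounded degree.

Root its trees, and let the *level* of a vertex be the depth of its set. Levels of adjacent vertices differ by at most one. A connected subgraph that meets boundedly many levels has bounded size.

Consider the edges between levels i and i+1, for all i divisible by r+2. Each such edge has an endpoint outside A. Put one such endpoint into Z.

Every component of F − Z meets at most r+2 levels. Vertices of Z arising from different values of i have distance greater than r, so each r-cluster lies in two consecutive levels. Adding its linking paths gives a connected subgraph that meets at most 2r+2 levels. Hence both components and clusters have bounded size. ∎

The next lemma is in the spirit of the finite union theorem for asymptotic dimension [3]. It is essential that r is the same in the hypothesis and the conclusion.

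**Lemma 7.** For all r, s, Δ, w there is an s′ with the following property. Let F have maximum degree at most Δ, and let Y ⊆ V(F). Suppose that:

1. distinct vertices of Y have distance greater than 2r+1;
2. F − Y has an (r,s)-cut Z;
3. the vertices outside Y at distance at most 4rs from Y induce a graph U of treewidth at most w.

Then F has an (r,s′)-cut.

*Proof.* By *old clusters* we mean the r-clusters of Z in F − Y. Call one *near* if its distance from Y in F is at most r. Let Z₀ be the union of the old clusters that are not near.

Let T be the union of the near clusters and the components of F − Y − Z adjacent to them. An old cluster has diameter at most r(s−1) in F − Y. So every vertex of T is within distance rs+s of Y.

Put r′ = r(s+1). Since rs + s + r′ ≤ 4rs, any path in F − Y that starts in T and has length at most r′ lies in U.

Let A be the set of vertices of U within distance r of Y. By condition 1, each component of U[A] lies in one ball of radius r, and so has bounded size. Lemma 6 gives an (r′,s₁)-cut Z₁ of U that is disjoint from A, with s₁ bounded. We claim that

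Z⁺ = Y ∪ Z₀ ∪ (Z₁ ∩ T)

is the required cut.

A component of F − Z⁺ is either a component of F − Y − Z or is contained in T ∖ Z₁. So it has at most max(s,s₁) vertices.

Every vertex of Z⁺ ∖ Y has distance greater than r from Y. Hence the vertices of Y are singleton r-clusters of Z⁺, and the linking paths of all other clusters avoid Y.

Let K be one of these other clusters. If K misses Z₁ ∩ T, it is an old cluster. Otherwise, consider a chain of linked vertices in K. Any run of consecutive vertices from Z₀ lies in one old cluster. Therefore successive vertices from Z₁ ∩ T have distance at most r + r(s−1) + r = r′ in F − Y, and hence in U.

It follows that K contains at most s₁ vertices of Z₁ ∩ T. Every other vertex of K is within distance rs of one of them. So |K| is bounded. ∎

**Lemma 8.** Let F have maximum degree at most Δ, where Δ ≥ 2, and an (r,s)-cut Z. Then deleting at most 2|F|/r vertices leaves components of size at most sΔ^r.

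*Proof.* For some i with 0 ≤ i ≤ r/2, at most 2|F|/r vertices have distance exactly i from Z. Delete them.

A remaining component at distance greater than i from Z lies in a component of F − Z. In any other component, nearest points of Z to two adjacent vertices have distance less than r. Such a component therefore lies within distance i−1 of a single r-cluster. ∎

In particular, a one-dimensional class of bounded degree is hyperfinite.

## 5. The structure of graphs that are not rich

**Proposition 9.** For all t, d, r and ε > 0 there is an s with the following property. Suppose H is not t-rich and has average degree at most d. Then there is a set E of at most ε|H| vertices such that H − E has maximum degree at most s and has an (r,s)-cut. If H has maximum degree at most d, we can take E = ∅.

In the bounded-degree case, the exceptional sets E₀, E, B and B′ in the proof are all empty.

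*Proof.* Write k = |H|. For any L > 0, at most dk/L vertices have degree greater than L. All constants below depend only on t, d, r and ε.

Choose an integer Δ ≥ max(2, d, 2d/ε). Let E₀ be the set of vertices of degree greater than Δ, so that |E₀| ≤ εk/2. Put H₀ = H − E₀. Greedily colour H₀ with colours 1,…,c, where c = Δ^{2r+2}, so that distinct vertices of the same colour have distance greater than 2r+1 in H₀.

Put δ = ε/(4c), and choose an integer Δ₁ ≥ max(Δ, d/δ). Let B be the set of vertices of degree greater than Δ₁. Then B ⊆ E₀ and |B| ≤ δk.

For j = 0,…,c we construct sets E ⊆ X ⊆ V(H) and a homomorphism λ: H − E → H₀ such that:

- **(I1)** |E| ≤ (ε/2 + 2jδ)k.
- **(I2)** λ is injective on X ∖ E, and λ(X ∖ E) uses only colours greater than j.
- **(I3)** H − X has an (r,s_j)-cut Z, for a constant s_j.
- **(I4)** B ⊆ E.

For j = 0, take E = E₀, X = V(H), λ = id and s₀ = 1. For j = c, condition (I2) gives X = E, and the proposition follows with s = max(s_c, Δ₁). It remains to pass from j to j+1.

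**Step 1: pass to a minimal scheme.** Let σ have frozen set X, and let its cells be the r-clusters of Z in H − X. Choose a minimal scheme σ′ and a morphism φ: σ′ → σ.

All cells and pieces of σ′ have size at most s_j, by (M2). By (∗) and (I4), every vertex in a piece of σ′ has degree at most Δ₁ in H.

We claim that each r-cluster of Z′ in H − X′ lies in one cell of σ′. It suffices to consider a path in H − X′ of length at most r, with its ends in Z′ and its interior outside Z′. If the path is an edge, its ends lie in the same cell. Otherwise, the cells containing its ends are adjacent to a common piece. The images of the ends have distance at most r in H − X, so they lie in one cell of σ. By (M3), the ends lie in one cell of σ′. This proves the claim.

Thus Z′ is an (r,s_j)-cut of H − X′. Now replace E, X and Z by their preimages under φ, and replace λ by λφ. Since φ is injective on the frozen set, (I1)–(I3) still hold. Condition (I4) may fail, and we restore it in Step 4.

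From now on, cells and pieces are those of σ′. Let ρ be a core retraction of σ′, with image Q.

**Step 2: the retraction has bounded fibres near the next colour class.** Define

Y = { y ∈ X ∖ (E ∪ B) : λ(y) has colour j+1 }.

Let F be the subgraph of H induced by Y and the vertices outside X ∪ B. Then F is a subgraph of H − E of maximum degree at most Δ₁. By (I2), distinct vertices of Y have distance greater than 2r+1 in H − E.

Put R = 4rs_j. Let U be the set of vertices of F − Y within distance R of Y in F.

The map ρ fixes X and maps its complement into itself. It therefore restricts to an endomorphism of H − E that fixes Y.

Fix a vertex q, and suppose u ∈ U has ρ(u) = q. Choose y ∈ Y within distance R of u in F. Applying ρ shows that y is within distance R of q in H − E. Since λ is injective on Y and maps into a graph of maximum degree at most Δ, there are at most Δ^{R+1} possibilities for y. For each y there are at most Δ₁^{R+1} possibilities for u.

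So every fibre of ρ on U has size at most m = (ΔΔ₁)^{R+1}.

**Step 3: the region near Y has bounded treewidth.** Choose Δ₂ ≥ max(Δ, m·s_j·d/δ). Call a cell *heavy* if it contains a vertex of degree greater than Δ₂, and *light* otherwise. Let B′ be the set of vertices of U that ρ maps into heavy cells. Then

|B′| ≤ m · s_j · dk/Δ₂ ≤ δk.

Let 𝓛 be the set of light cells in Q. The graph Γ(𝓛) has maximum degree at most s_j²Δ₁Δ₂. If its treewidth were sufficiently large, (T2) would give 𝒲 ⊆ 𝓛 such that Γ(𝒲) has treewidth at least t and contains no K₄. The cells of 𝒲 adjacent to any one piece in Q form a clique in Γ(𝒲), so H would be t-rich. Hence Γ(𝓛) has treewidth at most a constant w₀.

Take a tree decomposition of Γ(𝓛) of width at most w₀, and replace each cell by its vertices. For each piece P ⊆ Q, the adjacent light cells form a clique, so some bag contains them all. Attach to that bag a new bag consisting of those cells and P.

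This gives a tree decomposition of the subgraph of H induced by the pieces and light cells in Q, with bags of size at most (w₀+2)s_j. The map ρ is a homomorphism from H[U ∖ B′] to that subgraph, with fibres of size at most m. Taking preimages of the bags gives

tw(H[U ∖ B′]) ≤ m(w₀+2)s_j.

**Step 4: unfreeze Y.** Apply Lemma 7 to F − B′ and Y. Condition 1 was checked in Step 2. Condition 2 holds because F − B′ − Y is a subgraph of H − X. Condition 3 follows from Step 3. So F − B′ has an (r,s_{j+1})-cut, for a constant s_{j+1}.

Replace E by E ∪ B ∪ B′, replace X by (X ∖ Y) ∪ B ∪ B′, and restrict λ. Now H − X = F − B′, and E has grown by at most 2δk. No vertex of X ∖ E is mapped to colour j+1. Hence (I1)–(I4) hold for j+1. ∎

**Proof of Theorem 1.** If 𝓗 is not rich, then for some t no member is t-rich. Proposition 9, with E = ∅, then shows that 𝓗 is one-dimensional. So 𝓗 is rich, and Lemma 5 applies. ∎

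**Proof of Theorem 3.** Suppose 𝓗 is not rich. By Proposition 9 and Lemma 8, for all ε and r we can delete at most (ε + 2/r)|H| vertices from any member H and leave components of bounded size. So 𝓗 is hyperfinite, a contradiction. Lemma 5 applies. ∎

**Proof of Corollary 2.** In each case we show that 𝓗 is not one-dimensional.

(a) The argument is a finite analogue of one in [9]. Suppose H ∈ 𝓗 has an (ℓ,s)-cut Z. Let I be the simple bipartite graph obtained by identifying each ℓ-cluster, and each component of H − Z, to a single vertex. The identification induces a linear map from the binary cycle space of H to that of I.

A cycle of length at most ℓ meets at most one cluster. Its image is a closed walk in a star, so it maps to zero. For the same reason, a path of length at most ℓ between two vertices of one cluster contributes zero.

Using such paths, together with paths inside the components of H − Z, we can lift every cycle of I to a closed walk of H. So the linear map is onto, and the cycle space of I has dimension at most ℓ. Thus tw(I) ≤ ℓ+1 and tw(H) < (ℓ+2)s. Since 𝓗 has unbounded treewidth, no single s works for all members.

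(b) Let Δ bound the degrees, and let ε < 1/(2Δ). If 𝓗 were hyperfinite, a member H of large enough girth would become a forest after deleting at most ε|H| vertices. It would then have at most (1+εΔ)|H| < 3|H|/2 edges, contradicting the minimum degree. By Lemma 8, 𝓗 is not one-dimensional.

(c) Expander families are not hyperfinite, and cuts restrict to subgraphs. ∎

## 6. Classes closed under subgraphs

Here we may choose the pattern inside a wall, but we have no control over how the wall is subdivided. We build a scheme that cannot fold at all. The argument follows paths using injectivity, as in the hardness proof of Chen and Müller [5].

For m ≥ 3, define an acyclic digraph D_m as follows. Direct the m × m grid rightwards and downwards. Add an *entry* edge from a new vertex to (1,1), and an *exit* edge from (m,m) to a new vertex. Suppress the other two corners.

Call a vertex a *split* if it has one incoming and two outgoing edges, and a *merge* if it has two incoming edges and one outgoing edge. Replace each vertex of degree four by a merge followed by a split. The resulting digraph D_m is planar and has maximum degree three.

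An *anchored wall of order m* is an undirected graph H built in three steps.

1. Subdivide the edges of D_m. The resulting paths are the *links*.
2. Identify the first vertex of the entry link with a vertex of a new cycle of length at least four.
3. Either stop, or replace every vertex of degree three by a triangle, with one corner on each incident edge.

The *anchor* A is the new cycle, together with its triangle if there is one. A *junction* is a split or merge, or the triangle replacing it. We require an integer a ≥ |A| such that:

- **(W1)** every link entering a merge has length greater than 2a;
- **(W2)** the two links leaving each split differ in length by more than a.

**Lemma 10.** For every t, every anchored wall of sufficiently large order is t-rich.

*Proof.* On every link entering a merge, *mark* the vertex at distance a from its last vertex. Let σ have no frozen vertices, and let its cells be the marked vertices, as singletons.

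We show that every morphism φ: σ′ → σ is bijective. By (∗), φ is injective on the neighbourhood of every vertex whose image is unmarked. We call this *local injectivity*.

*The anchor.* Suppose a vertex of A maps to a marked vertex y, and take a cycle of A through that vertex. The image of the cycle lies within distance a/2 of y, hence in the interior of the link of y. Choose a vertex of the cycle whose image is farthest from y. Its image is unmarked, and its two neighbours on the cycle have the same image. This contradicts local injectivity.

So A lies in a piece of σ′, and φ is injective on its closed neighbourhood. After deleting the marked vertices, all blocks of H other than A are edges or triangles. Hence φ(A) = A, and φ fixes both ends of the unique edge leaving A.

Now process the junctions in topological order. If φ fixes the first two vertices of a link, local injectivity shows that it fixes the link up to its marked vertex. If the link has no marked vertex, φ fixes all of it.

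*A split.* The incoming link is fixed. By local injectivity, the first edges of the two outgoing links are either fixed or exchanged. Suppose they are exchanged. By (W2), the shorter link then maps onto an initial segment of the longer one, ending before any marked vertex or junction. Its last vertex has degree three but maps to an unmarked vertex of degree two, which is impossible. So both first edges are fixed.

*A merge.* The marked vertices of both incoming links are fixed. By (W1), the direct path between them through the junction is the unique shortest path, so it is fixed too. Local injectivity then fixes the rest of the junction and the first edge of the outgoing link.

Thus φ permutes A and fixes every other vertex, so it is an automorphism. Since all cells are singletons, its inverse is also a morphism. Hence σ is minimal and its core is V(H).

Let 𝒲 consist of the marked vertices on grid edges whose ends both lie in {2,…,m}². Each point of {2,…,m}² gives one piece, adjacent to at most four cells. The only other piece is adjacent to no cell of 𝒲. Finally, Γ(𝒲) is the line graph of the (m−1) × (m−1) grid, whose treewidth tends to infinity with m. ∎

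**Lemma 11.** For every m ≥ 3, every sufficiently large wall has an induced subgraph H such that both H and its line graph are anchored walls of order m.

*Proof.* A *bead* consists of a 4-cycle p,u,q,v, a disjoint triangle called its *ring*, and two edges joining u and v to distinct vertices of the ring. Its terminals are p and q.

Take two copies of D_m and identify the first vertices of their entry edges. Replace every edge other than the entry and exit edges by a chain of twelve beads. The beads of a chain are joined to one another, and to the ends of the original edge, by edges at their terminals. The resulting graph J is planar and has maximum degree three.

A sufficiently large wall contains an induced subdivision of J in which every edge is subdivided at least once. To see this, use the standard fact that large walls contain subdivisions of J, and apply it to a coarser induced subwall. Fix such a subdivision. Any union of whole subdivided edges of J is then an induced subgraph.

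Let g ≥ 6 be the length of a shortest subdivided ring, and suppose this ring lies in the first copy of D_m. Use it as the anchor. As the entry link, use a shortest path from it to the vertex (1,1) of the second copy. Keep the exit link of the second copy. It remains to choose a path through each chain of the second copy.

Every bead has a u–v path M through its ring of length at least g/2. The total length of the routes p–u–M–v–q and p–v–M–u–q exceeds that of p–u–q and p–v–q by at least g. So the longest and shortest routes through a bead differ in length by at least g/2.

In each chain, take longest routes through the first six beads. Through the last six, take either all longest or all shortest routes. Both options have length at least 3g, and they differ by at least 3g. We can therefore make the two links leaving each split differ in length by at least 3g/2. Let H be the resulting graph.

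Passing to the line graph replaces vertices of degree three by triangles, shortens every link by one, and gives an anchor with g+1 vertices. Since 3g−1 > 2(g+1) and 3g/2 > g+1, both graphs satisfy (W1) and (W2) with a = g+1. ∎

**Proof of Theorem 4.** Suppose a class is closed under induced subgraphs and contains arbitrarily large walls, or their line graphs. By Lemmas 10 and 11 it is rich, so Lemma 5 applies. Together with (T2), this proves (a) and the first two cases of (b).

Now suppose the average degree is unbounded. If the members contain arbitrarily large bicliques as subgraphs, Ramsey's theorem shows that 𝓗 contains all cliques or all balanced bicliques. Hardness then follows from that of Clique or from Lin's theorem [13]. Otherwise, (T4) shows that 𝓗 contains arbitrarily large walls, and the previous paragraph applies. ∎
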